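\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newcommand{\tr}{{\rm tr}}
\newcommand{\mT}{{\mathcal T}}
\newcommand{\mS}{{\mathcal S}}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{{\bf 1}}
\newtheorem{theor}{Theorem}
\newtheorem{predl}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill$\square$\par}
\def\beq{\begin{equation}}
\def\eq{\end{equation}}

\begin{document}

\begin{center}
{\Large\bf Open elliptic Ruijsenaars-Toda chain with boundaries\\[2mm]
and its complete integrability}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct an open elliptic Ruijsenaars-Toda chain of $n$ particles with an arbitrary parameter on every bond
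and four constants at each end. The ends are described by dynamical $K$-matrices of van Diejen type.
The open elliptic Toda chain of A. Zotov is recovered when the bond parameters and one constant at each end vanish.
For all values of the parameters we prove Liouville integrability, linearize the flows on the Jacobian of a
hyperelliptic curve of genus $n$, and quantize the model by $n$ algebraically independent commuting difference operators.
\end{abstract}

{\small\tableofcontents}

\parskip 4pt plus 1pt

\section{Introduction}
The closed elliptic Ruijsenaars-Toda chain is due to V. Adler, A. Shabat and Yu. Suris \cite{AdlerShabat,Adler}.
We write its Hamiltonian as in \cite{MuZ}, with a separate parameter $\eta_a$ on each bond:
\beq\label{i1}
\begin{gathered}
H^{\rm eRT}=\sum_{a=1}^n\log h_a\,,\qquad h_a=b_a^++b_a^-\,,\qquad
b_a^\ve=m_a^\ve\,\frac{e^{\ve p_a/2c}}{\theta(2\ve q_a)}\,,\\
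m_a^\ve=\theta(\ve q_a-\eta_a+q_{a-1})\,\theta(\ve q_a-\eta_a-q_{a-1})\,,\qquad \ve=\pm\,.
\end{gathered}
\eq
Here the variables are complex, $\{p_a,q_b\}=\delta_{ab}$ and $q_0=q_n$. The Jacobi theta functions with modulus $\tau$
are denoted by $\theta_1,\dots,\theta_4$, and $\theta=\theta_1$, $E_1=\theta'/\theta$.
For $\eta_a=0$ one gets the elliptic Toda chain of I. Krichever \cite{Kr}.

An open version of the latter was recently obtained by A. Zotov \cite{Z} from the XYZ chain with boundaries:
\beq\label{i2}
\begin{gathered}
H^{\rm openToda}=\sum_{a=1}^n\log\frac1{\sinh^2(p_a/2c)}+\sum_{a=2}^n\log\Big(\wp(q_{a-1}-q_a)-\wp(q_{a-1}+q_a)\Big)\\
-\log\Big(\nu_0^+\coth\frac{p_1}{2c}-\tilde f^+(q_1)\Big)-\log\Big(\nu_0^-\coth\frac{p_n}{2c}-\tilde f^-(q_n)\Big)\,,\\
\tilde f^\pm(q)=\sum_{k=1}^3\nu_k^\pm\,\frac{\theta'(0)\theta_{5-k}(2q)}{\theta_{5-k}(0)\theta(2q)}\,.
\end{gathered}
\eq
Up to rescaling of $\nu^\pm$ it contains six constants. In \cite{Z} this Hamiltonian is included in a Poisson commuting
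family, whose independence is not discussed. Two problems are left open there: the extension to the Ruijsenaars-Toda
chain, and the extension to dynamical $K$-matrices.

Several other results are close to our subject. Boundary conditions for integrable lattices were studied by the
symmetry approach in \cite{AH}, and constraints $u_{-1}=F(u_0)$ for the rational form of the elliptic Toda chain
were found in \cite{HV}. The Zhukovsky-Volterra gyrostat was proposed as a dynamical boundary for the XYZ chain in
\cite{LOZ}. For one particle, the relation between Sklyanin algebras and the van Diejen model \cite{vD} was studied in
\cite{RR,MoZ,MoZ2}. Algebraic integrability of the classical open XXZ chain with a diagonal $K$-matrix was proved in \cite{Sch}.

The purpose of this paper is to solve both problems from \cite{Z} and to prove complete integrability of the resulting
model. We obtain the following.
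\begin{itemize}
\item An explicit open chain with the bulk interaction (\ref{i1}), arbitrary $\eta_2,\dots,\eta_n$ and four constants
at each end (Theorem \ref{th2}). It has $n+7$ parameters and contains (\ref{i2}). Even for $\eta_a=0$ its boundary
terms are more general than those in (\ref{i2}).
\item Independence of its $n$ integrals (Theorem \ref{th1}), the spectral curve and angle variables (Theorem \ref{th3}),
and a quantum version (Theorem \ref{th4}). These three results are proved for a larger family with $2n+6$ parameters.
No genericity of the parameters is required, so they apply in particular to (\ref{i2}).
\end{itemize}
As in \cite{Z}, we combine the factorized Lax matrices with Sklyanin's construction \cite{Skl-refl}, and commutativity
of the integrals is his theorem. The new step leading to the Hamiltonian is a shift of the spectral parameter at each
site, chosen so that all bonds degenerate at the fixed point $z=0$ of the reflection $z\to-z$.

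Sections \ref{s2} and \ref{s3} fix notation and recall known facts. In Section \ref{s4} the transfer-matrix is
written in particle variables. The integrals are counted in Section \ref{s5}, and the Hamiltonian is computed
in Section \ref{s6}. The last two sections deal with angle variables and quantization.

\section{Factorized Lax matrices with two parameters}\label{s2}
For $u,v\in\mathbb C^2$ put $\la u,v\ra=u_2v_1-u_1v_2$, and let $v^*$ be the covector $\la v,\cdot\,\ra$.
Let $A^\vee=\tr A-A$ be the adjugate of a $2\times2$ matrix. Then
\beq\label{a1}
\begin{gathered}
\la u,Av\ra=\la A^\vee u,v\ra\,,\qquad (uv^*)^\vee=-vu^*\,,\qquad uv^*-vu^*=\la v,u\ra\,,\\
\det(uv^*+\tilde u\tilde v^*)=\la u,\tilde u\ra\la v,\tilde v\ra\,.
\end{gathered}
\eq
We use Baxter's intertwining vector \cite{Baxter}, which is even and nowhere zero, and a basis built from the Pauli matrices:
\beq
\psi(x)=\begin{pmatrix}\theta_3(2x|2\tau)\\-\theta_2(2x|2\tau)\end{pmatrix},\qquad
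s_1=1\,,\quad s_2=-\sigma_3\,,\quad s_3=\imath\sigma_2\,,\quad s_4=-\sigma_1\,.
\eq
The standard identities relating the moduli $\tau$ and $2\tau$ take the form
\beq\label{a2}
\la\psi(x),s_j\psi(y)\ra=\theta_j(x+y)\theta_j(x-y)\,,\qquad j=1,\dots,4\,.
\eq
The half-periods are numbered so that $\theta_j(\om_j)=0$, that is $\om_2=\frac12$, $\om_3=\frac{1+\tau}2$,
$\om_4=\frac\tau2$. We write $\wp_j=\wp(\om_j)$.

Consider the Lax matrix in the factorized form of Hasegawa type \cite{Has}:
\beq\label{a3}
L(z|\alpha,\beta)=\frac1{\theta(z)}\sum_{\ve=\pm}\frac{e^{\ve p/2c}}{\theta(2\ve q)}\,
\psi\Big(\ve q+\alpha-\frac z2\Big)\,\psi^*\Big(\ve q+\beta+\frac z2\Big)\,.
\eq
From (\ref{a1}) and (\ref{a2}) we get
\beq\label{a4}
L(-z|\alpha,\beta)^\vee=L(z|\beta,\alpha)\,,\qquad
\det L(z|\alpha,\beta)=\frac{\theta(z-2\alpha)\theta(z+2\beta)}{\theta(z)^2}\,.
\eq
Computing $\tr(s_jL)$ by (\ref{a2}) gives
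\beq\label{a5}
L(z|\alpha,\beta)=\frac12\sum_{j=1}^4s_j^{-1}\,\frac{\theta_j(z+\beta-\alpha)}{\theta(z)}
\sum_{\ve=\pm}\frac{\theta_j(2\ve q+\alpha+\beta)}{\theta(2\ve q)}\,e^{\ve p/2c}\,.
\eq
Thus $L=\frac{\theta(u)}{\theta(z)}{\mathcal L}(u,\eta)$ with $u=z+\beta-\alpha$ and $\eta=-\alpha-\beta$, where
${\mathcal L}(u,\eta)$ is Sklyanin's Lax matrix \cite{Skl} in the notation of \cite[Section 3]{Z}. The exchange relation
for ${\mathcal L}$ is unaffected by a non-dynamical scalar factor and by a shift of the spectral parameter. Hence
\beq\label{a6}
c\{L_1(z),L_2(w)\}=[L_1(z)L_2(w),r_{12}(z-w)]\,,\qquad
r_{12}(z)=\frac12\sum_{j=2}^4\frac{\theta'(0)\theta_j(z)}{\theta_j(0)\theta(z)}\,s_j\otimes s_j^{-1}\,.
\eq
It also follows from (\ref{a5}) that
\beq\label{a7}
L(z+2\om_j)={\rm const}\cdot s_jL(z)s_j^{-1}\,,\qquad j=2,3,4\,.
\eq

\section{Inhomogeneous XYZ chain with boundaries}\label{s3}
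The elliptic $K$-matrices of \cite{IK} are
\beq\label{b1}
K^\pm(z)=\sum_{j=1}^4\kappa_j^\pm\,\frac{\theta(z)}{\theta_j(z)}\,s_j\,,\qquad K^\pm(-z)=K^\pm(z)^\vee\,.
\eq
They solve the classical reflection equation ${\mathcal R}(K^\pm)=0$, where
\beq\label{b2}
{\mathcal R}(K)=[K_1(z)K_2(w),r_{12}(z-w)]+K_2(w)r_{12}(z+w)K_1(z)-K_1(z)r_{12}(z+w)K_2(w)\,.
\eq
{\em Our only standing assumption is that the vectors $\kappa^+,\kappa^-\in\mathbb C^4$ are nonzero.}
Then $\det K^\pm\not\equiv0$, because the terms of $\theta^{-2}\det K=\sum_j\kappa_j^2\theta_j^{-2}\det s_j$ have
different poles. The functions
\beq\label{b3}
F^\pm(x)=\sum_{j=1}^4\kappa_j^\pm\,\theta_j(2x)
\eq
are not identically zero either, since the $\theta_j$ are linearly independent.

Let $L^a(z)=L(z|\alpha_a,\beta_a)$ depend on $p_a,q_a$, with arbitrary $\alpha_a,\beta_a\in\mathbb C$. Define
\beq\label{b4}
\begin{gathered}
T(z)=L^1(z)\cdots L^n(z)\,,\qquad U(z)=T(z)K^-(z)T(-z)^\vee\,,\qquad \mT(z)=K^+(z)U(z)\,,\\
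t(z)=\tr\,\mT(z)\,,\qquad \Delta(z)=\det\mT(z)\,.
\end{gathered}
\eq
Note that $U(-z)=U(z)^\vee$. By (\ref{a4}), $\Delta$ is a nonzero non-dynamical even elliptic function, and
$T(-z)^\vee$ differs from $T(-z)^{-1}$ by a non-dynamical factor. Sklyanin's theorem \cite{Skl-refl} states that
(\ref{a6}) and ${\mathcal R}(K^\pm)=0$ imply
\beq\label{b5}
c\{U_1(z),U_2(w)\}={\mathcal R}(U)\,,\qquad \{t(z),t(w)\}=0\,.
\eq
The case treated in \cite{Z} is $\alpha_a=\beta_a=0$.

\section{Transfer-matrix and dynamical $K$-matrices}\label{s4}
Put $\gamma_+=\alpha_1$ and $\gamma_-=\beta_n$. We introduce matrices with indices $\pm$ for the sites and the bonds,
\beq\label{c1}
\begin{gathered}
D_a=\frac1{\theta(2q_a)}\,{\rm diag}\big(e^{p_a/2c},-e^{-p_a/2c}\big)\,,\\
W^a_{\ve\ve'}(z)=\theta(\ve q_{a-1}+\ve'q_a+\beta_{a-1}+\alpha_a)\,
\frac{\theta(z+\ve q_{a-1}-\ve'q_a+\beta_{a-1}-\alpha_a)}{\theta(z)}\,,
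\end{gathered}
\eq
and for the ends,
\beq\label{c2}
N_{\delta\ve}(z)=\sum_{j=1}^4\kappa_j\,\theta_j\big((\delta+\ve)q+2\gamma\big)\,
\frac{\theta_j\big(z+(\delta-\ve)q\big)}{\theta_j(z)}\,.
\eq
The matrices $N^+$ and $N^-$ are given by (\ref{c2}) with $(q,\gamma,\kappa)$ equal to $(q_1,\gamma_+,\kappa^+)$
and $(q_n,\gamma_-,\kappa^-)$ respectively. Observe that $N_{\ve\ve}=F(\gamma+\ve q)$ and $N(-z)=N(z)^T$.

\begin{predl}
The transfer-matrix equals
\beq\label{c3}
t(z)=\tr\Big(N^+(z)Z(z)N^-(z)Z(-z)^T\Big)\,,\qquad Z(z)=D_1W^2(z)D_2\cdots W^n(z)D_n\,.
\eq
\end{predl}
\begin{proof}
By (\ref{a4}), $T(-z)^\vee$ is the product of the matrices $L(z|\beta_a,\alpha_a)$ in reverse order.
Substitute (\ref{a3}) into (\ref{b4}), with summation signs $\ve_a$ in $T(z)$ and $\delta_a$ in $T(-z)^\vee$.
The trace becomes a sum of products of pairings, which we evaluate by (\ref{a2}).
Neighbouring factors of $T(z)$ give $\theta(z)W^a_{\ve_{a-1}\ve_a}(z)$, and those of $T(-z)^\vee$ give
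$\theta(z)W^a_{\delta_{a-1}\delta_a}(-z)$. At the ends we use
\beq\label{c4}
\Big\la\psi\Big(\delta q+\gamma+\frac z2\Big),K(z)\,\psi\Big(\ve q+\gamma-\frac z2\Big)\Big\ra=\theta(z)N_{\delta\ve}(z)
\eq
and get $\theta(z)N^+_{\delta_1\ve_1}$ and $\theta(z)N^-_{\ve_n\delta_n}$. These $2n$ factors $\theta(z)$ cancel the
prefactors in (\ref{a3}).
\end{proof}

The end blocks in (\ref{c3}) are known objects. Put
$v(z,q)=\sum_j\kappa_j\theta_j(2\gamma)\frac{\theta_j(z+2q)}{\theta_j(z)\theta(2q)}$. Then
\beq\label{c5}
L^{\rm vD}(z):=\theta(2q)\,DN(z)D\sigma_3=
\begin{pmatrix}v(2\gamma,q)e^{p/c}&v(z,q)\\ v(z,-q)&v(2\gamma,-q)e^{-p/c}\end{pmatrix}.
\eq
This is the Lax matrix of the 4-constant ${\rm BC}_1$ Ruijsenaars-van Diejen model \cite{Ch,MoZ}, which is gauge equivalent
to the relativistic Zhukovsky-Volterra gyrostat \cite{MoZ}. The coefficients of $v$ are arbitrary as long as
all $\theta_j(2\gamma)\neq0$.

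Let $\Xi$ be the matrix with columns $\psi(q-\frac z2)$, $\psi(q+\frac z2)$. By (\ref{a2}), the matrix with rows
$\psi^*(q+\frac z2)$, $\psi^*(q-\frac z2)$ equals $\theta(2q)\theta(z)\sigma_3\Xi^{-1}$. Therefore (\ref{c4}) yields
\beq\label{c6}
L(z|0,\gamma)\,K(z)\,L(z|\gamma,0)=\Xi\,L^{\rm vD}(z)\,\Xi^{-1}\,.
\eq
So a generic dynamical $K$-matrix of this type is a constant $K$-matrix dressed by one shifted site, and (\ref{b4})
already includes such boundaries. For $n=1$, formula (\ref{c3}) is the trace of Chalykh's Lax matrix \cite{Ch,MoZ}
for the van Diejen model with eight constants.

\section{Integrals of motion}\label{s5}
\begin{predl}\label{pr2}
There are non-dynamical constants $c_1,\dots,c_4$ and functions $I_k(p,q)$ such that
\beq\label{d1}
t(z)=c_1X^n+\sum_{k=0}^{n-1}I_kX^k+\sum_{j=2}^4\frac{c_j}{X-\wp_j}\,,\qquad X=\wp(z)\,.
\eq
Moreover, the expression
\beq\label{d2}
P(X)=\wp'(z)^2\big(t(z)^2-4\Delta(z)\big)
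\eq
is a polynomial in $X$ of degree at most $2n+2$.
\end{predl}
\begin{proof}
Transposing the product in (\ref{c3}) shows that $t$ is even. The matrices $W^a$ and $N^\pm$ have period $1$.
With $Q_a={\rm diag}(e^{-2\pi\imath q_a},e^{2\pi\imath q_a})$ we have
\beq\label{d3}
\begin{gathered}
Z(z+\tau)={\rm const}\cdot Q_1Z(z)Q_n^{-1}\,,\\
N^+(z+\tau)=Q_1N^+(z)Q_1^{-1}\,,\qquad N^-(z+\tau)=Q_nN^-(z)Q_n^{-1}\,.
\end{gathered}
\eq
The factors acquired by $Z(-z)$ are inverse to those acquired by $Z(z)$, so $t$ is elliptic.

The matrix $\mT$ has a pole of order at most $2n$ at $0$, poles of order at most $2$ at $\om_2,\om_3,\om_4$, and
no other poles modulo the lattice. If $T(z)=T_0z^{-n}+\dots$, then the coefficient of $z^{-2n}$ in $\mT$ is
$(-1)^n\kappa_1^+\kappa_1^-\det T_0$. By (\ref{a7}), the coefficient of $(z-\om_j)^{-2}$ is a constant multiple of
\[
s_jT(\om_j)s_j\cdot s_j^{-1}T(\om_j)^\vee s_j=\pm\det T(\om_j)\,.
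\]
All four coefficients are scalar matrices, and they are non-dynamical by (\ref{a4}). This proves (\ref{d1}).
It also shows that the traceless part $\mT-t/2$ has poles of order at most $2n-1$ at $0$ and at most $1$ at $\om_j$.
Since $t^2-4\Delta=2\,\tr(\mT-t/2)^2$, the even elliptic function (\ref{d2}) is regular at $\om_j$ and has a pole
of order at most $4n+4$ at $0$.
\end{proof}

\begin{theor}\label{th1}
For every $n\geq1$, all $\alpha_a,\beta_a$ and all nonzero $\kappa^\pm$, the functions $I_0,\dots,I_{n-1}$ Poisson
commute, and their differentials are linearly independent on an open dense subset of the phase space.
\end{theor}
\begin{proof}
Commutativity follows from (\ref{b5}). By (\ref{c3}), $t(z)$ is a Laurent polynomial in $\zeta_a=e^{p_a/c}$ of degree at
most one in each $\zeta_a$. The monomial $\zeta_1\cdots\zeta_n$ arises only when all matrix indices are $+$. Put
\beq\label{d4}
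x_a=q_{a-1}-q_a+\beta_{a-1}-\alpha_a\,,\qquad a=2,\dots,n\,.
\eq
We have $\theta'(0)^2\theta(z+x)\theta(z-x)=\theta(z)^2\theta(x)^2(\wp(x)-\wp(z))$. So the term with this monomial is
\beq\label{d5}
t^{\rm top}(z)=C\prod_{a=2}^n\big(\wp(x_a)-\wp(z)\big)\,,
\eq
where
\[
C=F^+(q_1+\gamma_+)F^-(q_n+\gamma_-)\prod_{a=1}^n\frac{\zeta_a}{\theta(2q_a)^2}
\prod_{a=2}^n\frac{\theta(q_{a-1}+q_a+\beta_{a-1}+\alpha_a)^2\theta(x_a)^2}{\theta'(0)^2}\not\equiv0\,.
\]
Fix a generic $q_1$. Near a generic point, $(C,x_2,\dots,x_n)$ can be used as coordinates instead of
$(p_1,q_2,\dots,q_n)$. The right side of (\ref{d5}) is a polynomial in $\wp(z)$ with leading coefficient $\pm C$ and
distinct roots $\wp(x_a)$. Its $n$ coefficients $I_k^{\rm top}$ are therefore local coordinates too.

The Jacobian $\partial(I_0,\dots,I_{n-1})/\partial(p_1,q_2,\dots,q_n)$ is a Laurent polynomial in the $\zeta_a$.
Its term with $(\zeta_1\cdots\zeta_n)^n$ is the Jacobian of the $I_k^{\rm top}$, which is nonzero.
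\end{proof}

\section{Open Ruijsenaars-Toda chain with boundaries}\label{s6}
In this section $n\geq4$ and
\beq\label{e1}
\beta_{a-1}=0\,,\qquad \alpha_a=-\eta_a\,,\qquad a=2,\dots,n\,,
\eq
while $\gamma_\pm$ and $\kappa^\pm$ remain arbitrary. We compute the leading term of $t(z)$ at $z=0$.

\paragraph{Bonds.} Put $V^a(z)=-\theta(z)W^a(z)$, and introduce the columns $\one=(1,1)^T$, $m_a=(m_a^+,m_a^-)^T$ and
$b_a=D_am_a=(b_a^+,b_a^-)^T$, with entries from (\ref{i1}). Under (\ref{e1}),
\[
V^a_{\ve\ve'}(z)=m_a^{\ve'}\,\frac{\theta(z+\ve q_{a-1}-\ve'q_a+\eta_a)}{\theta(\ve q_{a-1}-\ve'q_a+\eta_a)}\,.
\]
Thus every bond has rank one at $z=0$, whatever the value of $\eta_a$:
\beq\label{e2}
V^a(z)=\one\,m_a^T+z\dot V^a+O(z^2)\,,\qquad \dot V^a_{\ve\ve'}=m_a^{\ve'}E_1(\ve q_{a-1}-\ve'q_a+\eta_a)\,.
\eq
Rewrite (\ref{c3}) as
\beq\label{e3}
t(z)=\big(-\theta(z)^2\big)^{1-n}\,\tr\Big(\Lambda^+(z)\tilde Z(z)\Lambda^-(z)\tilde Z(-z)^T\Big)\,,
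\eq
where $\tilde Z=D_2V^3D_3\cdots V^{n-1}D_{n-1}$ and
\[
\Lambda^+(z)=V^2(-z)^TD_1N^+(z)D_1V^2(z)\,,\qquad \Lambda^-(z)=V^n(z)D_nN^-(z)D_nV^n(-z)^T\,.
\]
Since $m_a^TD_a\one=h_a$, we have
\beq\label{e4}
\tilde Z(0)=\Big(\prod_{a=3}^{n-2}h_a\Big)\,(D_2\one)\,b_{n-1}^T\,.
\eq

\paragraph{Boundary terms.} In contrast to \cite{Z}, the end matrices now have a pole at $z=0$:
\beq\label{e5}
N(z)=\frac\rho z\,J+N_0+O(z)\,,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\rho=\frac{\kappa_1\theta(2\gamma)\theta(2q)}{\theta'(0)}\,.
\eq
The diagonal entries of $N_0$ are $F(\gamma\pm q)$, and both off-diagonal entries equal
\beq\label{e6}
\rho E_1(2q)+\sum_{j=2}^4\kappa_j\frac{\theta_j(2\gamma)\theta_j(2q)}{\theta_j(0)}\,.
\eq
We have $DJD=-J/\theta(2q)^2$ and $\one^TJ\one=m_n^TJm_n=0$. Hence $\Lambda^\pm$ are regular at $z=0$, and the pole of $N^\pm$
contributes only through the derivatives $\dot V^2$ and $\dot V^n$. The contractions required by (\ref{e3}) and (\ref{e4}) are
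\beq\label{e7}
\begin{aligned}
\one^TD_2\Lambda^+(0)D_2\one&=h_2^2\;\one^TD_1N_0^+D_1\one-\frac{2\rho^+h_2}{\theta(2q_1)^2}\,\one^TJ\dot V^2D_2\one\,,\\
b_{n-1}^T\Lambda^-(0)b_{n-1}&=h_{n-1}^2\;b_n^TN_0^-b_n-\frac{2\rho^-h_{n-1}}{\theta(2q_n)^2}\,b_{n-1}^T\dot V^nJm_n\,.
\end{aligned}
\eq
From (\ref{e2}) and the oddness of $E_1$,
\beq\label{e8}
\begin{aligned}
(\one^TJ\dot V^2)_\ve&=-m_2^\ve\big(E_1(q_1+\ve q_2-\eta_2)+E_1(q_1-\ve q_2+\eta_2)\big)\,,\\
(\dot V^nJm_n)_\ve&=-m_n^+m_n^-\big(E_1(q_n+\ve q_{n-1}+\eta_n)+E_1(q_n-\ve q_{n-1}-\eta_n)\big)\,.
\end{aligned}
\eq
The contributions of (\ref{e6}) and (\ref{e8}) combine into the functions
\beq\label{e9}
\begin{aligned}
G^\pm(x,y,\eta)={}&\frac{\kappa_1^\pm\theta(2\gamma_\pm)\theta(2x)}{\theta'(0)}
\Big(E_1(x+y-\eta)+E_1(x-y+\eta)-E_1(2x)\Big)\\
&-\sum_{j=2}^4\kappa_j^\pm\,\frac{\theta_j(2\gamma_\pm)\theta_j(2x)}{\theta_j(0)}\,.
\end{aligned}
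\eq
Namely, using $\sum_\ve b_a^\ve/h_a=1$, the two lines of (\ref{e7}) become $h_2^2B^+$ and $h_{n-1}^2B^-$, where
\beq\label{e10}
\begin{aligned}
B^+&=\frac1{\theta(2q_1)^2}\sum_{\ve=\pm}\Big[F^+(\gamma_++\ve q_1)\,e^{\ve p_1/c}
+2\,\frac{b_2^\ve}{h_2}\,G^+(q_1,\ve q_2,\eta_2)\Big]\,,\\
B^-&=\frac1{\theta(2q_n)^2}\sum_{\ve=\pm}\Big[F^-(\gamma_-+\ve q_n)\,(m_n^\ve)^2e^{\ve p_n/c}
+2m_n^+m_n^-\,\frac{b_{n-1}^\ve}{h_{n-1}}\,G^-(q_n,\ve q_{n-1},-\eta_n)\Big]\,.
\end{aligned}
\eq

\paragraph{The Hamiltonian.} The trace in (\ref{e3}) is regular at $z=0$, and its value there is
$B^+B^-\prod_{a=2}^{n-1}h_a^2$. Comparison with (\ref{d1}) gives $c_1=0$ and
\beq\label{e11}
I_{n-1}=\frac{(-1)^{n-1}}{\theta'(0)^{2n-2}}\;B^+B^-\prod_{a=2}^{n-1}h_a^2\,.
\eq
Together with Theorem \ref{th1} this proves the main result.

\begin{theor}\label{th2}
Let $n\geq4$. For arbitrary $\eta_2,\dots,\eta_n$, $\gamma_\pm$ and nonzero $\kappa^\pm\in\mathbb C^4$, the Hamiltonian
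\beq\label{e12}
H=\sum_{a=2}^{n-1}\log h_a+\frac12\log B^++\frac12\log B^-\,,
\eq
with $h_a$ from (\ref{i1}) and $B^\pm$ from (\ref{e10}), is Liouville integrable. It equals $\frac12\log I_{n-1}$
up to an additive constant, and $I_0,\dots,I_{n-1}$ are independent integrals in involution.
\end{theor}
For $3\leq a\leq n-3$ the variables $p_a,q_a$ enter (\ref{e12}) only through $\log h_a+\log h_{a+1}$. Their Hamilton
equations are thus exactly those of the chain (\ref{i1}). Rescaling $\kappa^\pm$ only adds a constant to $H$, which leaves
$n-1$ bond parameters and four constants at each end.

\noindent{\bf Example 1: Toda chain with eight boundary constants.} Let all $\eta_a=0$. Then $m_a^+=m_a^-$, and
$G^\pm(x,y,0)$ is even in $y$. We use
\[
h_a=\frac{2m_a^+\sinh(p_a/2c)}{\theta(2q_a)}\,,\qquad
\wp(q_{a-1}-q_a)-\wp(q_{a-1}+q_a)=\frac{\theta'(0)^2\theta(2q_{a-1})\theta(2q_a)}{(m_a^+)^2}
\]
and obtain, up to a constant,
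\beq\label{e13}
\begin{gathered}
-2H=\sum_{a=2}^{n-1}\log\frac1{\sinh^2(p_a/2c)}+\sum_{a=2}^n\log\Big(\wp(q_{a-1}-q_a)-\wp(q_{a-1}+q_a)\Big)\\
-\log{\mathcal V}^+(p_1,q_1,q_2)-\log{\mathcal V}^-(p_n,q_n,q_{n-1})\,,\\
{\mathcal V}^\pm(p,x,y)=\frac{F^\pm(\gamma_\pm+x)e^{p/c}+F^\pm(\gamma_\pm-x)e^{-p/c}+2G^\pm(x,y,0)}{\theta(2x)}\,.
\end{gathered}
\eq
If $\kappa_1^\pm\theta(2\gamma_\pm)\neq0$, the boundary term couples the end particle to its neighbour. The boundary terms
of (\ref{i2}) have no such coupling.

\noindent{\bf Example 2: the chain of \cite{Z}.} Let in addition $\gamma_\pm=0$. Then
\[
{\mathcal V}^\pm=4\sinh^2\frac p{2c}\,\Big(\kappa_1^\pm\coth\frac p{2c}+\sum_{j=2}^4\kappa_j^\pm\frac{\theta_j(2x)}{\theta(2x)}\Big)\,.
\]
With $\kappa_1^\pm=\nu_0^\pm$ and $\kappa^\pm_{5-k}=-\nu_k^\pm\theta'(0)/\theta_{5-k}(0)$, formula (\ref{e13}) turns into
(\ref{i2}). For $\gamma_\pm=0$ the restriction $n\geq4$ is unnecessary. Indeed, $N^\pm$ are then regular at $z=0$, and the leading
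term of (\ref{c3}) factorizes for every $n\geq2$.

\section{Spectral curve and angle variables}\label{s7}
We return to arbitrary $\alpha_a,\beta_a$ and $n\geq1$, and follow the scheme of separation of variables
\cite{Skl-sov,Sch}. The use of Baxter's vectors to make a $K$-matrix triangular is known from the spin-$\frac12$ chain,
see \cite{FN}.

\paragraph{Lax equation.} Fix a generic $w$ and put
\beq\label{f1}
M(z)=\tr_2\Big(r_{12}(z+w)K^+_2(w)U_2(w)-r_{12}(z-w)U_2(w)K_2^+(w)\Big)\,.
\eq
Multiply the first relation in (\ref{b5}) by $K_2^+(w)$, multiply ${\mathcal R}(K^+)=0$ by $U_2(w)$, and take $\tr_2$ of both.
Since $r_{12}$ is odd, we get
\beq\label{f2}
c\{U(z),t(w)\}=M(z)U(z)-U(z)M(-z)\,,\qquad K^+(z)M(z)=M(-z)K^+(z)\,.
\eq

\paragraph{Separated variables.} The function $F^+$ is a theta function of order four, so we can choose $\mu$ with
$F^+(-\mu)=0$. Put $f(z)=\psi(\mu+z/2)$. By (\ref{a2}), $\la f(-z),K^+(z)f(z)\ra=\theta(z)F^+(-\mu)=0$. Hence
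\beq\label{f3}
K^+(z)f(z)=k(z)f(-z)\,,\qquad k(z)k(-z)=\det K^+(z)\,,
\eq
with a non-dynamical meromorphic function $k$. Pairing with $f(z)$ gives
\beq\label{f4}
\theta(2\mu)\,k(z)=\sum_{j=2}^4\kappa_j^+\theta_j(0)\,\frac{\theta_j(z+2\mu)}{\theta_j(z)}\,.
\eq
Define
\beq
\mS(z)=\la f(z),U(z)f(-z)\ra\,.
\eq
This function is odd, because $U(-z)=U(z)^\vee$. The computation which led to (\ref{c3}) gives
\[
\frac{\mS(z)}{\theta(z)}=y(z)^TZ(z)N^-(z)Z(-z)^Ty(-z)\,,\quad
y_\ve(z)=\theta(\mu+\ve q_1+\alpha_1)\frac{\theta(z+\mu-\ve q_1-\alpha_1)}{\theta(z)}\,.
\]
By (\ref{d3}) the right side is elliptic. Its poles have order at most $2n+1$ at $0$ and at most $1$ at $\om_j$.
Since it is even,
\beq\label{f5}
\mS(z)=\theta(z)S(\wp(z))
\eq
for a polynomial $S$ of degree at most $n$.

Let $X_i=\wp(z_i)$ be a root of $S$ other than $\wp_2,\wp_3,\wp_4$. Since $\mS(\pm z_i)=0$, there are scalars $l_i,\bar l_i$ with
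\beq\label{f6}
U(z_i)f(-z_i)=l_if(z_i)\,,\qquad U(-z_i)f(z_i)=\bar l_if(-z_i)\,.
\eq
Then $f(-z_i)$ is an eigenvector of $\mT(z_i)$ with eigenvalue $\lambda_i=l_ik(z_i)$. The covector $f^*(-z_i)$, which
annihilates it, is a left eigenvector and gives the second eigenvalue $\bar\lambda_i=\bar l_ik(-z_i)$. The quantity
\beq
Y_i=(\lambda_i-\bar\lambda_i)\,\wp'(z_i)
\eq
does not change under $z_i\to-z_i$, and by (\ref{d2}) the point $(X_i,Y_i)$ lies on the curve
\beq\label{f7}
\Gamma:\quad Y^2=P(X)\,.
\eq

\begin{lemma}\label{l1}
On an open dense subset of the phase space, $S$ has $n$ simple roots $X_i\neq\wp_j$, and all $Y_i\neq0$.
\end{lemma}
\begin{proof}
The conditions say that certain meromorphic functions do not vanish: the leading coefficient and the discriminant of $S$,
the values $S(\wp_j)$, and the resultant of $S$ and $P$. So one point satisfying them is enough. Put
\[
\xi(z)=L^1(z)\cdots L^{n-1}(z)\,\psi(q_n+\alpha_n-z/2)\,,\qquad \chi(z)=\la f(z),\xi(z)\ra\,,\qquad
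A=\frac{F^-(q_n+\gamma_-)}{\theta(2q_n)^2}\,.
\]
As $\zeta_n\to\infty$, formulas (\ref{a3}) and (\ref{c4}) give
\beq\label{f8}
U(z)=\frac{A\zeta_n}{\theta(z)}\,\xi(z)\xi^*(-z)+O(1)\,,\qquad \mS(z)=-\frac{A\zeta_n}{\theta(z)}\,\chi(z)\chi(-z)+O(1)\,.
\eq
For large $\zeta_1,\dots,\zeta_{n-1}$ the leading term of $\chi(z)$ is proportional to
$\theta(z)^{1-n}\prod_{a=1}^n\theta(z+x_a)$, where $x_1=\mu-q_1-\alpha_1$ and the other $x_a$ are given by (\ref{d4}).

Take $q$ generic. Then the points $\pm x_a$ are distinct modulo the lattice and avoid the half-periods and the zeros of $\Delta$.
Fix large $\zeta_1,\dots,\zeta_{n-1}$, so that $\chi$ has a simple zero near each $-x_i$. At this zero $\chi(-z)\neq0$.
Also $\xi(z)\neq0$ and $k(z)\neq0$ there, because $\Delta(z)\neq0$. Now let $\zeta_n\to\infty$. By (\ref{f8}), $\mS$ has simple
zeros $z_i$ tending to these $n$ points, and $U(z_i)f(-z_i)\to\infty$. Thus $\lambda_i\to\infty$, while
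$\bar\lambda_i=\Delta(z_i)/\lambda_i\to0$. Hence $Y_i\neq0$.
\end{proof}

\begin{lemma}\label{l2}
The function $g(z)=\la f(z),M(z)f(z)\ra$ equals
\beq\label{f9}
g(z)=k(z)\,\theta(z)\,\wp'(z)\,\frac{S(\wp(w))}{\wp(w)-\wp(z)}\,.
\eq
\end{lemma}
\begin{proof}
The pairs $(\mu,\kappa^+)$ with $F^+(-\mu)=0$ form a vector bundle over $\mathbb C$, and both sides are holomorphic on it.
So we may take this pair generic. By (\ref{f4}) we then have $\theta(4\mu)k(-2\mu)\neq0$.

Since $\la f(z),s_jf(z)\ra=\theta_j(0)\theta_j(z+2\mu)$, the function $g$ has the same quasi-periodicity as
$\theta(z+2\mu)$. Modulo the lattice, its only poles are simple poles at $z=\pm w$. The residue of $\tr_2(r_{12}(z)A_2)$ at $z=0$ is
the traceless part of the matrix $A$. Therefore, by (\ref{f3}),
\[
\mathop{\rm Res}_{z=w}g=-k(w)\mS(w)\,,\qquad \mathop{\rm Res}_{z=-w}g=k(-w)\mS(w)\,.
\]
By (\ref{f4}) and (\ref{f5}), the right side of (\ref{f9}) has the same quasi-periodicity, poles and residues.
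(The poles of $k$ are cancelled by the zeros of $\wp'$.) The difference of the two sides is thus $a\,\theta(z+2\mu)$, with
$a$ independent of $z$.

Place the second relation in (\ref{f2}) between $f^*(-z)$ and $f(z)$. This gives $k(-z)g(z)=k(z)g(-z)$. The right side of
(\ref{f9}) satisfies the same relation, and hence so does the difference. At $z=2\mu$ it reads
$a\,\theta(4\mu)k(-2\mu)=0$. So $a=0$.
\end{proof}

\begin{theor}\label{th3}
Let the parameters be as in Theorem \ref{th1}. For generic values of $I_0,\dots,I_{n-1}$ the curve (\ref{f7}) has
genus $n$. The Abel sums
\beq\label{f10}
\Phi_l=c\sum_{i=1}^n\int^{(X_i,Y_i)}\frac{X^l\,dX}Y\,,\qquad l=0,\dots,n-1\,,
\eq
with a base point depending only on the integrals, satisfy $\{I_k,\Phi_l\}=\delta_{kl}$. Thus the flows are linear on the
Jacobian of $\Gamma$. For the Hamiltonian (\ref{e12}), $\{H,\Phi_l\}=\delta_{l,n-1}/(2I_{n-1})$.
\end{theor}
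\begin{proof}
Regard $P$ as a polynomial in the $I_k$. The coefficient of $I_{n-1}^2$ has degree $2n+1$ in $X$, so generically
$\deg P$ is $2n+1$ or $2n+2$. Fix $I_1,\dots,I_{n-1}$. We claim that $P$ has a multiple root $X_0$ for only finitely many $I_0$.
\begin{itemize}
\item If $X_0=\wp_j$, then $P'(\wp_j)=0$. This is a quadratic equation for $I_0$ with nonzero leading coefficient.
\item If $X_0\neq\wp_j$ is one of the finitely many zeros of $\Delta$, then $t=0$ there, which fixes $I_0$.
\item Otherwise $-I_0$ is a critical value of a branch of the algebraic function $t-I_0\pm2\sqrt\Delta$ of $X$.
This function does not depend on $I_0$ and has finitely many critical values.
\end{itemize}
So generically the roots of $P$ are simple, the genus is $n$, and the differentials in (\ref{f10}) form a basis of
holomorphic differentials.

Next, (\ref{f2}), (\ref{f6}) and Lemma \ref{l2} give
\[
c\{\mS(z),t(w)\}\big|_{z=z_i}=l_ig(z_i)-\bar l_ig(-z_i)=\theta(z_i)\,Y_i\,\frac{S(\wp(w))}{\wp(w)-X_i}\,.
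\]
Taking the bracket of the identity $S(X_i)=0$ with $t(w)$, we obtain the Dubrovin type equations
\beq\label{f11}
c\{t(w),X_i\}=Y_i\prod_{i'\neq i}\frac{\wp(w)-X_{i'}}{X_i-X_{i'}}\,.
\eq
The coefficients of $P$ commute with $t(w)$, and $Y_i\neq0$ by Lemma \ref{l1}. Hence, by Lagrange interpolation,
\[
\{t(w),\Phi_l\}=\sum_{i=1}^nX_i^l\prod_{i'\neq i}\frac{\wp(w)-X_{i'}}{X_i-X_{i'}}=\wp(w)^l\,.
\]
It remains to compare this with (\ref{d1}).
\end{proof}

\section{Quantum open chain}\label{s8}
Let $2\hbar\notin\mathbb Z+\tau\mathbb Z$. Define $\hat L(z|\alpha,\beta)$ by (\ref{a3}), with $e^{\ve p/2c}$ replaced by the
shift $e^{\ve\hbar\partial_q}$ and placed on the right. Put
\beq\label{g1}
\hat t(z)=\tr\Big(K^+(z+\hbar)\,\hat L(z|\alpha_1,\beta_1)\cdots\hat L(z|\alpha_n,\beta_n)\,
K^-(z-\hbar)\,\hat L(z|\beta_n,\alpha_n)\cdots\hat L(z|\beta_1,\alpha_1)\Big)\,,
\eq
where the factors with $\alpha_a,\beta_a$ act on $q_a$. If we move the shifts to the right, replace
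$e^{\hbar\partial_{q_a}}$ by $e^{p_a/2c}$ and let $\hbar\to0$, we recover $t(z)$. In particular, under (\ref{e1}) the coefficient
of $z^{2-2n}$ in the expansion of $\hat t(z)$ at $z=0$ is a quantization of (\ref{e11}).

We need three known facts about Baxter's matrix $R(u)=\sum_j\frac{\theta_j(u+\hbar)}{\theta_j(\hbar)}\,s_j\otimes s_j^{-1}$.
\begin{itemize}
\item[(a)] By (\ref{a5}), $\hat L$ is Sklyanin's $L$-operator up to a scalar factor, a shift of $z$ and a constant change
of basis. So $R(u-v)\hat L_1(u)\hat L_2(v)=\hat L_2(v)\hat L_1(u)R(u-v)$, see \cite{Skl}. The same holds for products of such
operators acting on different variables.
\item[(b)] The matrices (\ref{b1}) satisfy $R(u-v)K_1(u)R(u+v)K_2(v)=K_2(v)R(u+v)K_1(u)R(u-v)$, see \cite{IK}.
\item[(c)] If an invertible $\hat T$ satisfies the relation in (a), and $K$, $\tilde K$ satisfy the one in (b), then the operators
$\tr\big(\tilde K(-u-2\hbar)^T\,\hat T(u)K(u)\hat T(-u)^{-1}\big)$ commute for different $u$, see \cite{Skl-refl}.
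\end{itemize}

\begin{theor}\label{th4}
Let the parameters be as in Theorem \ref{th1}. Then $[\hat t(z),\hat t(w)]=0$, and for generic $z_1,\dots,z_n$ the difference
operators $\hat t(z_1),\dots,\hat t(z_n)$ are algebraically independent.
\end{theor}
\begin{proof}
First we show that
\beq\label{g2}
\hat L(z|\alpha,\beta)\,\hat L(2\hbar-z|\beta,\alpha)=\frac{\theta(z-2\alpha)\theta(z+2\beta-2\hbar)}{\theta(z)\theta(z-2\hbar)}\,.
\eq
The terms with $e^{\pm2\hbar\partial_q}$ vanish, since they contain the pairing of $\psi(\pm q+\beta+z/2)$ with itself.
In the other two terms the pairing equals $\theta(z+2\beta-2\hbar)\theta(2\ve q+2\hbar)$. Up to sign, its second factor cancels the
shifted denominator. The remaining sum is evaluated by (\ref{a1}) and (\ref{a2}):
\[
\sum_{\ve=\pm}\frac{\psi(\ve q+\alpha-z/2)\,\psi^*(-\ve q+\alpha-z/2)}{\theta(2\ve q)}=\theta(z-2\alpha)\,.
\]
This gives (\ref{g2}).

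Now take $u=z-\hbar$ and $\hat T(u)=\hat L(u+\hbar|\alpha_1,\beta_1)\cdots\hat L(u+\hbar|\alpha_n,\beta_n)$.
By (\ref{g2}), $\hat T(-u)^{-1}$ is a scalar multiple of the product of the last $n$ factors in (\ref{g1}).
The family (\ref{b1}) is closed under transposition and under $z\to-z$. So $K^+(u+2\hbar)=\tilde K(-u-2\hbar)^T$ for some
$\tilde K$ from this family. Commutativity now follows from (a)--(c).

To prove independence, order the terms of a difference operator by the sum of their shifts, in units of $\hbar$.
The highest term of $\hat t(z)$ contains $\Theta=\exp(2\hbar\sum_a\partial_{q_a})$. It is computed as in (\ref{d5}), except
that the last $n$ factors are evaluated at $q_a+\hbar$. This shift preserves the $x_a$. By (\ref{a2}), the two $K$-matrices contribute
$\theta(z+\hbar)F^+(q_1+\gamma_++\frac\hbar2)$ and $\theta(z-\hbar)F^-(q_n+\gamma_-+\frac\hbar2)$. So the highest term is
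\[
\pi(z)\,\hat C(q)\,\Theta\,,\qquad
\pi(z)=\frac{\theta(z+\hbar)\theta(z-\hbar)}{\theta(z)^2}\prod_{a=2}^n\big(\wp(z)-\wp(x_a)\big)\,,
\]
where $\hat C\not\equiv0$ does not depend on $z$. The functions $\pi(z)$ commute with $\hat C\Theta$.

Suppose the $\hat t(z_l)$ satisfy a polynomial relation of degree $d$, with top homogeneous part $\Omega\neq0$. Its highest
term is $\Omega(\pi(z_1),\dots,\pi(z_n))(\hat C\Theta)^d$, so $\Omega(\pi(z_1),\dots,\pi(z_n))=0$ for all $q$. The product in $\pi$ is
an arbitrary monic polynomial of degree $n-1$ in $\wp(z)$. Hence, for generic $z_l$, the vectors $(\pi(z_1),\dots,\pi(z_n))$ fill an
affine hyperplane which does not contain the origin. A nonzero homogeneous polynomial cannot vanish on such a hyperplane,
which is a contradiction.
\end{proof}

Some questions are not settled here. We do not claim that (\ref{e10}) exhausts the integrable boundary terms for (\ref{i1}).
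We have not expressed the $q_a$ through theta functions of $\Gamma$, nor studied real forms or the spectrum of $\hat t(z)$.
Finally, an $(A_1)^n$ generalization of the van Diejen model is predicted in \cite{NNR} from $(D_{n+3},D_{n+3})$ conformal matter.
The family (\ref{g1}), with its $2n+6$ parameters, is a natural candidate, but we have not proved this identification.

\end{document}
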